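\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
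\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gerbe}{Gerbes}
\DeclareMathOperator{\GPP}{GPP}

\title{Gerbe patching for algebraic bands in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H25, 18G50, 14K15}
\keywords{Gerbes, bands, patching, non-abelian cohomology, Mayer--Vietoris}

\begin{document}

\begin{abstract}
We prove that gerbes with a linear algebraic band patch over every factorization inverse system over which vector spaces patch. This removes all hypotheses on the characteristic, the center and bitorsor factorization from a theorem of Haase. More generally, for any band locally of finite type, every gerbe patching problem has a solution, and we classify the solutions. Over each arithmetic curve we determine exactly the bands for which gerbe patching holds after all finite separable extensions; among bands of finite type, these are the ones with affine center. We also obtain the Mayer--Vietoris sequence for the crossed module $G\to\Aut(G)$ in all residue characteristics, under a finiteness condition that cannot be omitted.
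\end{abstract}

\maketitle

\section{Introduction}

Many local-global principles over function fields of arithmetic curves rest on the field patching of Harbater and Hartmann \cite{HH}. Let $F$ be the function field of a curve over a complete discrete valuation ring with residue field $k$. A decomposition of the closed fiber gives a finite system $\F$ of overfields $F_v$, $F_e$, indexed by the vertices and edges of a graph, such that a vector space over $F$ is the same as a compatible family of vector spaces over $\F$. We call any system of fields with this property a \emph{patching system}. Harbater, Hartmann and Krashen showed that torsors under linear algebraic groups patch over every patching system \cite{HHK15}. Haase, Krashen and Lieblich extended this to objects of algebraic stacks with affine stabilizers \cite{HKL}.

The known results in the next cohomological degree depend on the residue characteristic. The Mayer--Vietoris sequences of \cite{HHK14} concern abelian coefficients such as $\Z/m(n)$ with $m$ prime to $\chara(k)$. Haase \cite[Theorem A]{Haase} obtained patching over arithmetic curves for gerbes with a linear algebraic band $L$, if $\chara(k)=0$. If $\chara(k)=p>0$, he assumes that the center of $L$ is finite of order prime to $p$, and that bitorsor factorization holds over every cover. His argument for $\chara(k)=0$ dominates finite extensions of the $F_v$ by finite extensions of $F$. By work of Harbater, Hartmann, Krashen, Parimala and Suresh \cite{HHKPS}, this is impossible in general when $\chara(k)>0$.

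Our main result shows that none of these assumptions is needed, and that the curve is not needed either. Call a band \emph{locally algebraic} if it is locally given by a group scheme locally of finite type, which need not be smooth or affine. For a commutative group scheme $Z$ over $F$, put
\[
\Delta(\F,Z)=\coker\Bigl(\prod_v Z(F_v)\to\prod_e Z(F_e)\Bigr)\otimes\Q .
\]

\begin{thmx}[cf.\ Theorem \ref{main}]
Let $\F$ be a patching system over a field $F$, and let $L$ be a locally algebraic band over $F$ with center $Z$. Then every $L$-gerbe patching problem has a solution, and the isomorphism classes of its solutions form a principal homogeneous space under $\Delta(\F,Z)$. This group vanishes if $Z$ is affine. In particular, gerbe patching holds for every linear algebraic band.
\end{thmx}

The condition on the center is the right one over every arithmetic curve. For a finite separable extension $E/F$, let $\F_E$ denote the base change of $\F$.

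\begin{thmx}[cf.\ Theorem \ref{curves}]
Let $\F$ come from an arithmetic curve, and let $L$ be a locally algebraic band over $F$ with center $Z$. Then $L$-gerbe patching holds over $\F_E$ for all finite separable $E/F$ if and only if $Z^0$ is affine and $Z/Z^0$ is torsion.
\end{thmx}

The proof also gives a converse to the torsor patching theorem of \cite{HHK15}; see Corollary \ref{converse}.

The set $\HH^1(F,G\to\Aut(G))$ classifies \emph{$G$-gerbes}, that is, gerbes locally equivalent to $BG$. Their band is not prescribed, so it has to be patched as well. For a linear algebraic group $G$, let $W(G)$ be the image of $\Aut(G_{\bar F})$ in the automorphism group of the character lattice of $G^0_{\bar F}$. If $G$ is reductive, then $W(G)$ is finite exactly when $\dim Z(G)\le1$.

\begin{thmx}[cf.\ Theorems \ref{mv} and \ref{mvsharp}]
Let $G$ be a linear algebraic group over $F$, and assume that $\chara(F)=0$ or that $G$ is reductive. If $W(G)$ is finite, then $G$-gerbe patching holds over every patching system, and there is a nine-term Mayer--Vietoris sequence for $G\to\Aut(G)$. If $W(G)$ is infinite and $\F$ comes from an arithmetic curve, then some $G$-gerbe patching problem over some $\F_E$ has no solution.
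\end{thmx}

The sequence is stated in \cite[Corollary B]{Haase} without a condition on $W(G)$. Example \ref{torus} shows that some condition is needed, even for $k=\mathbb C$.

We begin in Section 2 by attaching a site to a patching system and defining groups that measure the failure of the Mayer--Vietoris property. In Section 3 we compute these groups in low degrees. As in \cite{HHK14} we pass to the separable closure of $F$, but we only need the relative groups to vanish there, and not the cohomology of each patch. In Section 4 we combine this with Giraud's obstruction theory to patch gerbes. Section 5 treats arithmetic curves. Its main step produces formal torsors under abelian varieties that are not algebraic, a non-archimedean counterpart of Kodaira's non-algebraic elliptic surfaces \cite{Kod}.

\section{Patching}

We use the big fppf site; for the \'etale site used in \cite{Haase}, see Remark \ref{etale}. An \emph{algebraic} (resp.\ \emph{locally algebraic}) group is a group scheme of finite type (resp.\ locally of finite type) over a field. Linear algebraic groups are smooth and affine, and reductive groups are connected. The components of a locally algebraic group are quasi-projective. Hence its forms, its torsors and its Weil restrictions along finite field extensions are schemes.

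\subsection{Patching of vector spaces and torsors}

Let $\Gamma$ be a finite connected oriented graph in which the two endpoints $l(e)$, $r(e)$ of each edge $e$ are distinct. A \emph{factorization inverse system} $\F$ over $F$ consists of fields $F_v$, $F_e$ for the vertices and edges, and of inclusions $F_{l(e)},F_{r(e)}\subset F_e$, with inverse limit $F$. The letter $i$ denotes a vertex or an edge.

A \emph{patching problem} for some class of objects consists of objects $X_v$ over $F_v$ and isomorphisms $X_{l(e)}|_{F_e}\to X_{r(e)}|_{F_e}$. A \emph{solution} is an object over $F$ together with an isomorphism from the induced patching problem to the given one. \emph{Patching holds} if base change is an equivalence from objects over $F$ to patching problems.

\begin{defn}
A \emph{patching system} is a factorization inverse system over which patching holds for finite-dimensional vector spaces.
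\end{defn}

From now on $\F$ is a patching system.

\begin{lemma}\label{points}
For every $F$-scheme $X$ we have $X(F)=\varprojlim X(F_i)$.
\end{lemma}
\begin{proof}
As $\Gamma$ is connected, the members of a compatible family have a common image $x\in X$. The family is then the same as an $F$-homomorphism $\kappa(x)\to\varprojlim F_i=F$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.3]{HHK15}; \cite[Theorem 3.0.1]{HKL} in the non-smooth case}]\label{torsors}
Patching holds over $\F$ for torsors under every affine algebraic group over $F$.
\end{theorem}

Let $E/F$ be a finite separable field extension. The factors of the algebras $E\otimes_FF_i$ form a factorization inverse system $\F_E$ over $E$, whose graph we denote by $\Gamma_E$. It is a patching system, by Theorem \ref{torsors} applied to $R_{E/F}\GL_n$. The symbol $\varinjlim_E$ always refers to the finite extensions of $F$ in a fixed separable closure.

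\subsection{The cohomology of a patching system}\label{site}

Let $\C$ be the category of pairs $(i,S)$, where $S$ is an $F_i$-scheme. Morphisms $(i,S)\to(j,S')$ exist only if $j=i$ or $j$ is an endpoint of the edge $i$, and they are then the $F_j$-morphisms $S\to S'$. The covers of $(i,S)$ are the families $(i,S_\alpha)\to(i,S)$ given by fppf covers of $S$. The forgetful functor $\pi$ from $\C$ to $F$-schemes is continuous and cocontinuous. Thus composition with $\pi$ is the inverse image $\pi^*$ of a morphism of topoi. For an abelian sheaf $A$ over $F$ we put
\[
\HH^n(\F,A)=\HH^n(\C,\pi^*A).
\]
A $\pi^*A$-torsor is the same as an $A$-torsor patching problem.

Let $h_i$ be the presheaf represented by $(i,\Spec F_i)$. The sequence of presheaves
\[
0\to\bigoplus_e\Z[h_e]\to\bigoplus_v\Z[h_v]\to\Z\to0
\]
is exact: its three terms are $0,\Z,\Z$ at an object $(v,S)$ and $\Z,\Z^2,\Z$ at an object $(e,S)$. Let $A\to J^\bullet$ be an injective resolution. The sheaves $\pi^*J^q$ have no higher \v Cech cohomology for any cover, so they are acyclic on every object of $\C$. Hence $\HH^n(\F,A)$ is computed by the last two columns of the double complex
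\[
J^\bullet(F)\to\prod_vJ^\bullet(F_v)\to\prod_eJ^\bullet(F_e).
\]
We place the columns in degrees $-1,0,1$ and let $D^n(\F,A)$ be the cohomology of the total complex. The $D^n$ form a cohomological functor of $A$, and there are long exact sequences
\begin{gather}
\prod_e\HH^{n-1}(F_e,A)\to\HH^n(\F,A)\to\prod_v\HH^n(F_v,A)\to\prod_e\HH^n(F_e,A),\label{seq1}\\
\HH^n(F,A)\to\HH^n(\F,A)\to D^n(\F,A)\to\HH^{n+1}(F,A)\to\HH^{n+1}(\F,A).\label{seq2}
\end{gather}

\begin{lemma}\label{descent}
If $\varinjlim_ED^n(\F_E,A)=0$ for all $n\le2$, then $D^n(\F,A)=0$ for all $n\le 2$.
\end{lemma}
\begin{proof}
Let $E/F$ be finite Galois and let $R$ be an $F$-algebra. As $J^q$ is injective, the $\Gal(E/F)$-module $J^q(E\otimes_FR)$ is acyclic, with invariants $J^q(R)$. We obtain a spectral sequence
\[
\HH^a(\Gal(E/F),D^b(\F_E,A))\Rightarrow D^{a+b}(\F,A).
\]
Now pass to the limit over $E$.
\end{proof}

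\section{Commutative groups}

\subsection{Generalities}

Let $Z$ be a commutative locally algebraic group over a field. We use the following facts.
\begin{enumerate}
\item[(S1)] The group $Z/Z^0$ is \'etale, and $Z^0$ is an extension of an abelian variety by an affine algebraic group \cite[9.2, Theorem 1]{BLR}.
\item[(S2)] There is a finite subgroup $N\subset Z$ with $Z/N$ smooth \cite[VII$_{\mathrm A}$, 8.3]{SGA3}.
\item[(S3)] If $Z$ is affine, then over a finite separable extension it has a finite filtration in which each quotient is $\Gm$, $\Ga$, or the kernel of an isogeny $\Gm\to\Gm$ or $\Ga\to\Ga$.
\end{enumerate}
For (S3), recall from \cite[Chapter IV, \S\S1--3]{DG} that $Z$ is an extension of a unipotent group by a group of multiplicative type. The latter is diagonalizable over a finite separable extension. The former has a filtration whose quotients embed in $\Ga$, and a proper subgroup of $\Ga$ is the kernel of a nonzero additive polynomial.

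\begin{lemma}\label{torsion}
Let $Z$ be a commutative locally algebraic group over any field $F$. Then $\HH^n(F,Z)$ is torsion for $n\ge1$, and $\varinjlim_E\HH^n(E,Z)=0$ for $n\ge2$.
\end{lemma}
\begin{proof}
For smooth groups, fppf cohomology is Galois cohomology \cite[11.7]{Gro}, so both assertions hold for $n\ge1$. The first assertion follows in general from (S2), since $N$ is killed by an integer. The second follows from (S2) and from (S3) applied to $N$.
\end{proof}

\subsection{Patching in low degrees}

\begin{proposition}\label{affine}
If $Z$ is a commutative affine algebraic group over $F$, then $D^n(\F,Z)=0$ for $n\le2$.
\end{proposition}
\begin{proof}
By Lemma \ref{descent}, it suffices to prove that $\varinjlim_ED^n(\F_E,Z)=0$ for $n\le2$. This property may be checked over a finite separable extension. It passes to extensions of groups, and from the source and target of an epimorphism to its kernel. By (S3) we may therefore assume that $Z$ is $\Ga$ or $\Gm$.

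We then have $\varinjlim_E\HH^n(E,Z)=0$ for $n\ge1$, and $\HH^0(E,Z)=\HH^0(\F_E,Z)$ by Lemma \ref{points}. By \eqref{seq2}, it remains to show that $\HH^n(E,Z)\to\HH^n(\F_E,Z)$ is surjective for $n=1,2$. As $\F_E$ is a patching system, we may take $E=F$.

The case $n=1$ is Theorem \ref{torsors}. By \eqref{seq1} and Hilbert's Theorem 90, we have $\HH^2(\F,\Ga)=0$ and
\[
\HH^2(\F,\Gm)=\ker\Bigl(\prod_v\Br(F_v)\to\prod_e\Br(F_e)\Bigr).
\]
We conclude by patching central simple algebras, as in \cite[\S7]{HH}. Represent an element of the kernel by algebras over the $F_v$ of a common degree $d$. Over each $F_e$, the two algebras are Brauer equivalent and of the same degree, hence isomorphic. By Theorem \ref{torsors} for $\PGL_d$, the algebras come from one over $F$.
\end{proof}

\begin{theorem}\label{comm}
Let $Z$ be a commutative locally algebraic group over $F$.
\begin{enumerate}
\item We have $D^n(\F,Z)=0$ for $n\le0$ and for $n=2$, and $D^1(\F,Z)=\Delta(\F,Z)$.
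\item The map $\HH^n(F,Z)\to\HH^n(\F,Z)$ is surjective for $n=2$ and injective for $n=3$.
\item The functor $\Delta(\F,-)$ is exact. It vanishes on $Z$ if $Z^0$ is affine and $Z/Z^0$ is torsion.
\item Patching holds for $Z$-torsors if and only if $\Delta(\F,Z)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We omit $\F$ from $D^n(\F,-)$. Lemma \ref{points}, applied to $Z$ and to its torsors, shows that $\HH^n(F,Z)\to\HH^n(\F,Z)$ is bijective for $n=0$ and injective for $n=1$. Thus $D^n(Z)=0$ for $n\le0$. Tensoring \eqref{seq1} and \eqref{seq2} with $\Q$ and using Lemma \ref{torsion}, we find that
\[
D^1(Z)\otimes\Q=\Delta(\F,Z),\qquad D^2(Z)\otimes\Q=0 .
\]
So (1) is equivalent to the following assertion: each integer $m\ge1$ acts bijectively on $D^1(Z)$ and injectively on $D^2(Z)$. By the long exact sequence of the $D^n$, statement (1) is stable under extensions. By (S1), four cases remain.

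If $Z$ is affine, then $D^1=D^2=0$ by Proposition \ref{affine}. The same holds if $Z$ is \'etale and torsion, because $Z$ is then a filtered union of finite groups and Galois cohomology commutes with such unions. If $Z$ is \'etale and torsion-free, the assertion follows from the previous case and the sequence $0\to Z\to Z\to Z/mZ\to0$. If $Z$ is an abelian variety, it follows from Proposition \ref{affine} and the sequence $0\to Z[m]\to Z\to Z\to0$.

This proves (1) and (3), and (2) follows from \eqref{seq2}. Finally, torsor patching holds if and only if $\HH^1(F,Z)\to\HH^1(\F,Z)$ is surjective. By \eqref{seq2}, this means that the $\Q$-vector space $\Delta(\F,Z)$ injects into the torsion group $\HH^2(F,Z)$, that is, that it vanishes.
\end{proof}

Exactness, applied to $Z\subset R_{E/F}Z_E$, gives an injection
\begin{equation}\label{mono}
\Delta(\F,Z)\hookrightarrow\Delta(\F,R_{E/F}Z_E)=\Delta(\F_E,Z).
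\end{equation}

\section{Gerbes}

\subsection{Preliminaries}

Let $L$ be a band on a site, with center $Z$. An \emph{$L$-gerbe} is a gerbe together with an isomorphism of its band with $L$. Morphisms of $L$-gerbes are required to respect these isomorphisms and are automatically equivalences. Thus $L$-gerbes form a $2$-groupoid, whose set of equivalence classes is $\HH^2(L)$. We need three standard facts.
\begin{enumerate}
\item[(G1)] The $2$-groupoid of $Z$-gerbes is the one attached to the complex $\tau_{\le2}R\Gamma(Z)$. In particular its homotopy groups are $\pi_n=\HH^{2-n}(Z)$. See \cite[IV.3.4]{Gir} and \cite[\S7.2.2]{Lur}.
\item[(G2)] Let $\G_0$ be an $L$-gerbe. Sending $\G$ to the stack of $L$-morphisms $\G_0\to\G$ is an equivalence from $L$-gerbes to $Z$-gerbes. See \cite[IV.2.3.2 and IV.3.3.3]{Gir}.
\item[(G3)] There is a class $c(L)\in\HH^3(Z)$ that vanishes if and only if an $L$-gerbe exists \cite[VI.2.3]{Gir}.
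\end{enumerate}
All three are compatible with inverse image along a morphism of topoi $f$. For (G3), note that $c(L)$ is the class of the $Z$-banded $2$-gerbe of all local $L$-gerbes \cite{Br94}. Pulling back gerbes maps the inverse image of this $2$-gerbe to the corresponding $2$-gerbe of $f^*L$, so $f^*c(L)=c(f^*L)$.

A band over $F$ is \emph{locally algebraic} if it becomes the band of a locally algebraic group over a finite extension of $F$. Its center is then a commutative locally algebraic group over $F$.

\subsection{Patching gerbes}

Let $\Gerbe(F,L)$ be the $2$-groupoid of $L$-gerbes over $F$. As in \cite{Haase}, let $\GPP(\F,L)$ be the $2$-groupoid of patching problems. Its objects are families of $L$-gerbes $\G_v$ over $F_v$, with $L$-morphisms $\sigma_e\colon\G_{l(e)}|_{F_e}\to\G_{r(e)}|_{F_e}$. A $1$-morphism is a family of $L$-morphisms $\alpha_v$, with $2$-morphisms $\sigma'_e\alpha_{l(e)}\Rightarrow\alpha_{r(e)}\sigma_e$. A $2$-morphism is a compatible family of $2$-morphisms over the $F_v$. We say that \emph{$L$-gerbe patching holds} if
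\[
\beta_L\colon\Gerbe(F,L)\to\GPP(\F,L)
\]
is an equivalence of $2$-groupoids.

\begin{lemma}\label{total}
The $2$-groupoid $\GPP(\F,L)$ is equivalent to that of $\pi^*L$-gerbes on the site $\C$ of Section \ref{site}, and $\beta_L$ corresponds to $\pi^*$.
\end{lemma}
\begin{proof}
Every morphism $(e,S)\to(v,S')$ factors uniquely through the canonical morphism $(e,S)\to(v,S)$. Hence a stack on $\C$ is a family of stacks $\G_i$ over $F_i$, with morphisms $\G_v|_{F_e}\to\G_e$ for the endpoints $v$ of each edge $e$. Covers do not change the index $i$. So this stack is a $\pi^*L$-gerbe exactly when the $\G_i$ are $L$-gerbes and the given morphisms are $L$-morphisms. These are then equivalences, and eliminating $\G_e$ leaves a patching problem.
\end{proof}

\begin{theorem}\label{main}
Let $\F$ be a patching system, and let $L$ be a locally algebraic band over $F$ with center $Z$.
\begin{enumerate}
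\item Every $L$-gerbe patching problem has a solution.
\item The $2$-groupoid of its solutions is equivalent to a set, and this set is a principal homogeneous space under $\Delta(\F,Z)$.
\item $L$-gerbe patching holds if and only if $\Delta(\F,Z)=0$ or $\HH^2(F,L)=\emptyset$. In particular, it holds if $Z$ is affine.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that a patching problem is given. By Lemma \ref{total} and (G3), the image of $c(L)$ in $\HH^3(\F,Z)$ is zero. By Theorem \ref{comm}(2) we have $c(L)=0$, so there is an $L$-gerbe $\G_0$ over $F$. Applying (G2) to $\G_0$ and to $\pi^*\G_0$, we identify $\beta_L$ with $\beta_Z$. By (G1), the latter is attached to the map of complexes
\[
\tau_{\le2}R\Gamma(F,Z)\to\tau_{\le2}R\Gamma(\C,\pi^*Z).
\]
This map is surjective on $\HH^2$ by Theorem \ref{comm}(2), which proves (1). The solutions of a patching problem form the homotopy fiber of $\beta_Z$ over it. This is a torsor under the fiber over the trivial gerbe, whose homotopy groups are $\pi_n=D^{1-n}(\F,Z)$. So (2) follows from Theorem \ref{comm}(1).

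If $\HH^2(F,L)=\emptyset$, then the source and the target of $\beta_L$ are both empty, by (1). Otherwise, by (2), the fibers of $\beta_L$ are contractible if and only if $\Delta(\F,Z)=0$. The last assertion follows from Theorem \ref{comm}(3).
\end{proof}

\begin{corollary}
For every locally algebraic band $L$, the image of the first map in
\[
\HH^2(F,L)\to\prod_v\HH^2(F_v,L)\rightrightarrows\prod_e\HH^2(F_e,L)
\]
is the equalizer of the other two. If the center $Z$ is affine, then each nonempty fiber of the first map is a principal homogeneous space under the cokernel of $\prod_v\HH^1(F_v,Z)\to\prod_e\HH^1(F_e,Z)$.
\end{corollary}
\begin{proof}
An element of the equalizer underlies a patching problem, which has a solution. If $Z$ is affine, then $\HH^2(F,Z)=\HH^2(\F,Z)$, and the second assertion follows from (G2) and \eqref{seq1}.
\end{proof}

Note that $\HH^2(F,L)$ is not assumed to be nonempty here.

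\begin{remark}\label{etale}
Suppose that the extensions $F_i/F$ are separable, as they are for arithmetic curves by excellence. Then Theorem \ref{main} also holds for bands and gerbes on the big \'etale site. Indeed, $Z$ has a smooth closed subgroup $Z'$ with the same points as $Z$ over all separable extensions of $F$ \cite[Lemma C.4.1]{CGP}. The \'etale cohomology of $F$ and of the $F_i$ with coefficients in $Z$ equals that with coefficients in $Z'$, which equals the fppf cohomology of $Z'$. So the \'etale version of $D^n(\F,Z)$ is $D^n(\F,Z')$. Also $\Delta(\F,Z')=\Delta(\F,Z)$. Hence Theorem \ref{comm}(1),(2) hold in the \'etale topology, and the proof above applies unchanged.
\end{remark}

\subsection{A Mayer--Vietoris sequence and a local-global principle}

Let $G$ be an affine algebraic group over $F$. In this subsection a \emph{$G$-gerbe} is a gerbe locally equivalent to $BG$, and all equivalences are allowed as morphisms. The band of a $G$-gerbe is a form of the band of $G$. Such forms are the same as torsors under the sheaf $\Out(G)$ of outer automorphisms. This sheaf need not be representable, so we use the following lemma, which is close to the work of Hochschild and Mostow \cite{HM}.

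\begin{lemma}\label{out}
Assume that $\chara(F)=0$ and that $W(G)$ is finite. Then there are an affine algebraic group $H$ over $F$ and a homomorphism $H\to\Out(G)$ that is bijective on points over every algebraically closed field $C\supset F$.
\end{lemma}
\begin{proof}
We first work over $\bar F$. Let $U$ be the unipotent radical of $G$; it acts trivially on irreducible representations. The action of $\Aut(G)$ on the based root datum of $G^0/U$ is determined by its actions on the Dynkin diagram and on the characters of $G^0$, so it has finite image. Hence irreducible representations of $G^0$ have finite orbits under $\Aut(G)$. By Frobenius reciprocity, so do those of $G$. By specialization, these orbits do not grow when $\bar F$ is replaced by $C$.

Choose a closed embedding $G\subset\SL_n$. Let $\Sigma$ be a finite set of irreducible representations that is stable under $\Aut(G_{\bar F})$ and $\Gal(\bar F/F)$ and contains the composition factors of the standard representation. In the regular representation $\OO(G)$, put $V_0=0$, and let $V_{j+1}/V_j$ be the sum of the submodules of $\OO(G)/V_j$ that belong to $\Sigma$. Inductively, each $V_j$ is finite-dimensional: for $\rho\in\Sigma$, both $\operatorname{Hom}_G(\rho,\OO(G))$ and $\operatorname{Ext}^1_G(\rho,V_j)$ are finite-dimensional, the latter because it embeds in Lie algebra cohomology.

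The space $V=V_n$ is defined over $F$, and $V\otimes C$ is stable under $\Aut(G_C)$. It contains the matrix coefficients of the standard representation, so it generates the algebra $\OO(G)$. Thus the automorphisms of $G$ that preserve $V$ form a closed subgroup of $\GL(V)$. Let $H$ be its quotient by the inner automorphisms.
\end{proof}

Write $\mathbb H^n(K)=\HH^n(K,G\to\Aut(G))$. By \cite{Br90}, for $n=1,0,-1$ this is the set of classes of $G$-gerbes, the group of classes of $G$-bitorsors, and $Z(G)(K)$, respectively. In other words, it is $\pi_{1-n}$ of the $2$-groupoid of $G$-gerbes over $K$, pointed by $BG$.

\begin{theorem}\label{mv}
Let $\F$ be a patching system and let $G$ be an affine algebraic group over $F$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Out(G)$ is an affine algebraic group, as is the case if $G$ is finite, or reductive with $\dim Z(G)\le1$;
\item[(b)] $\chara(F)=0$ and $W(G)$ is finite.
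\end{enumerate}
Then $G$-gerbe patching holds over $\F$, and there is an exact sequence of pointed sets
\begin{align*}
1&\to\mathbb H^{-1}(F)\to\prod_v\mathbb H^{-1}(F_v)\to\prod_e\mathbb H^{-1}(F_e)\\
&\to\mathbb H^{0}(F)\to\prod_v\mathbb H^{0}(F_v)\to\prod_e\mathbb H^{0}(F_e)\\
&\to\mathbb H^{1}(F)\to\prod_v\mathbb H^{1}(F_v)\rightrightarrows\prod_e\mathbb H^{1}(F_e).
\end{align*}
Here the last map in each of the first two rows is $(x_v)\mapsto(x_{r(e)}^{-1}x_{l(e)})$. Exactness in the last row includes the statement that the image of $\mathbb H^1(F)$ is the equalizer.
\end{theorem}
\begin{proof}
For reductive $G$, the sheaf $\Out(G)$ is a form of the constant group of automorphisms of the based root datum \cite[XXIV, 1.3]{SGA3}. This group is finite if $\dim Z(G)\le1$. For finite $G$, the sheaf $\Aut(G)$ is a closed subgroup of $\GL(\OO(G))$. This justifies the examples in (a).

In case (a), patching holds for $\Out(G)$-torsors by Theorem \ref{torsors}. The same is true in case (b). Indeed, over a field of characteristic zero, torsors are described by Galois cocycles, so we may replace $\Out(G)$ by the group $H$ of Lemma \ref{out}. Hence the base change functor for $G$-gerbes lies over an equivalence between the groupoids of their bands. On the fibers over a band $L$ it induces $\beta_L$, which is an equivalence by Theorem \ref{main}. So $G$-gerbe patching holds.

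This says that the $2$-groupoid of $G$-gerbes over $F$ is the homotopy equalizer of the two restriction maps from $G$-gerbes over $\prod_vF_v$ to $G$-gerbes over $\prod_eF_e$. The sequence is the homotopy sequence of this equalizer.
\end{proof}

Exactness in the last two rows extends the local-global criterion of \cite{Haase} to these groups in every residue characteristic.

\begin{corollary}
Under the assumptions of Theorem \ref{mv}, the following are equivalent.
\begin{enumerate}
\item Every $G$-gerbe that is equivalent to $BG$ over each $F_v$ is equivalent to $BG$.
\item Bitorsor factorization holds, that is, $\prod_v\mathbb H^0(F_v)\to\prod_e\mathbb H^0(F_e)$ is surjective.
\end{enumerate}
\end{corollary}

\section{Patching over arithmetic curves}

Let $T$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $k$. Let $X$ be a normal integral projective $T$-curve with function field $F$. Let $\mathcal P$ be a nonempty finite set of closed points that contains all points where components of the closed fiber meet. Consider the fraction fields of the completions of $X$ at the points of $\mathcal P$, along the components of the complement of $\mathcal P$ in the closed fiber, and at the branches of the closed fiber at $\mathcal P$. They form a patching system $\F$, whose edges are the branches \cite[Theorem 6.4]{HH}, \cite[\S3]{HHK15}. In this section, $\F$ is such a system.

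\subsection{The projective line and some cyclic covers}\label{covers}

For $X=\PP^1_T$ with coordinate $z$ and $\mathcal P=\{z=t=0\}$, we get a system $\F'=\{F_1,F_2\subset F_0\}$ over $F'=K(z)$. Explicitly,
\[
F_0=\Bigl\{\sum_{n\in\Z}a_nz^n : a_n\in K,\ \sup|a_n|<\infty,\ a_n\to0\text{ as }n\to-\infty\Bigr\},
\]
which is complete for the absolute value $\sup|a_n|$. The field $F_j$ is the fraction field of the closed subring $B_j$, where $B_1=T[[z]][1/t]$ and $B_2=K\langle z^{-1}\rangle$. By Weierstrass preparation, every nonzero element of $B_j$ is a unit times a polynomial, in $z$ for $j=1$ and in $z^{-1}$ for $j=2$. The $B_j$ are principal ideal domains. The maps $\Spec B_j\to\PP^1_K$ induce isomorphisms on completed local rings at closed points. We write $M$ for the closure of $K(z)$ in $F_0$; it contains $B_2$. We write $\res\colon F_0\to K$ for the coefficient of $z^{-1}$.

For general $X$, there is a finite morphism $X\to\PP^1_T$ under which $\mathcal P$ is the preimage of $z=t=0$ \cite[Proposition 3.3]{HHK15}. We fix one. The fields of $\F$ are then the factors of the algebras $F\otimes_{F'}F_j$, $j=0,1,2$ \cite[Lemma 6.2]{HH}.

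Fix a prime $\ell\ne\chara(k)$ and a primitive $\ell$-th root of unity $\zeta$, and suppose that $\zeta\in K$. Let $N\ge2$. Choose $c_1,\varepsilon\in tT$ and $c_2,\dots,c_N\in K\setminus T$ such that the $2N$ points $c_i$, $c_i+\varepsilon$ are distinct. We consider the cyclic extension $K(z)(y)$ given by
\begin{equation}\label{cover}
y^\ell=\prod_{i=1}^N\Bigl(1-\frac{\varepsilon}{z-c_i}\Bigr).
\end{equation}
It splits over $M$. Indeed, the binomial series gives a root $y_0\in M$ with
\begin{equation}\label{binom}
y_0^{-1}=1+\sum_{n\ge1}g_n\varepsilon^n,\qquad g_n\in K(z),\quad|g_n|\le1,
\end{equation}
where the $g_n$ do not depend on $\varepsilon$. It remains a field over $F_1$ and over $F_2$, since it is totally ramified at $c_1$ and at $c_2$.

\begin{lemma}\label{cycle}
Every finite separable extension of $F$ lies in a finite separable extension $E$ for which $\Gamma_E$ contains a cycle.
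\end{lemma}
\begin{proof}
Let $E$ be a compositum of the given extension with $E_0=K(\zeta)(z)(y)$. The graph of $\F'_{E_0}$ has two vertices, joined by $\ell$ edges. Each of these edges lifts to an edge at any given vertex of $\Gamma_E$. So every vertex of the finite graph $\Gamma_E$ has valency at least $2$.
\end{proof}

\subsection{Abelian varieties}

Let $A$ be an abelian variety of dimension $g$ over $K(z)$. It has a quasi-projective N\'eron model $\A$ over $\PP^1_K$ \cite[1.4/3, 6.4/1]{BLR}. N\'eron models commute with extensions of ramification index one \cite[7.2/1]{BLR}, so
\begin{equation}\label{neron}
A(F_j)=\A(B_j)\qquad(j=1,2).
\end{equation}
Write the vector bundle $\Lie\A$ as $\bigoplus_{r=1}^g\OO(d_r\infty)$. This identifies $\Lie A\otimes F_0$ with $F_0^g$. The modules of sections of $\Lie\A$ over $B_1$ and $B_2$ are
\[
L_1=B_1^g,\qquad L_2=\bigoplus_rz^{d_r}B_2 .
\]

By an \emph{arc} we mean a nonzero point $\gamma\in A(M[[\lambda]])$ with $\gamma(0)=0$ that converges for small $\lambda$. Its first nonzero coefficient in local coordinates is a well-defined element of $\Lie A\otimes M$, which we call its \emph{leading coefficient}. As $A[m]$ is finite, $m\gamma$ is again an arc for every $m\ge1$.

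\begin{proposition}\label{arc}
Suppose that all $d_r$ are negative and that $\Delta(\F',A)=0$. Then for every arc $\gamma$ there is an $m\ge1$ such that the leading coefficient of $m\gamma$ lies in $L_1+L_2$.
\end{proposition}

The proof is a Baire category argument. The next lemma lets us carry it out when $k$ is uncountable. Call a valued field \emph{small} if it has a countable dense subset.

\begin{lemma}\label{universal}
Let $K_0\subset K$ be a small closed subfield containing $t$. There is a small complete discretely valued extension $\Omega$ of $K_0$ such that every small closed intermediate field $K_0\subset K_1\subset K$ embeds isometrically in $\Omega$ over $K_0$.
\end{lemma}
\begin{proof}
We may enlarge $K$ so that $k$ is algebraically closed and $t$ is still a uniformizer. Then $K=k((t))$, or $K$ is obtained from the Witt vectors of $k$ by inverting $p$ and adjoining a root $t$ of an Eisenstein polynomial. The same construction gives a small closed subfield $K_\kappa$ for each sufficiently large countable algebraically closed subfield $\kappa\subset k$. Every countable subset of $K$, and hence every small subfield, lies in some $K_\kappa$.

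Choose $\kappa_0$ with $K_0\subset K_{\kappa_0}$. Let $\omega$ be an algebraic closure of $\kappa_0(x_1,x_2,\dots)$, and let $\Omega=K_\omega$ be given by the same construction. Every countable extension $\kappa$ of $\kappa_0$ embeds in $\omega$ over $\kappa_0$. This induces an embedding $K_\kappa\to\Omega$ over $K_{\kappa_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arc}]
We use the following observation twice.
\begin{itemize}
\item[($*$)] Let $Y$ be an affine scheme over a ring $B$, and let $s\in Y(B)$ be a section contained in an open subscheme $Y'$. Then there is an $h\in\OO(Y)$ with $h(s)=1$ and $Y_h\subset Y'$.
\end{itemize}
It holds because the ideals of $s$ and of $Y\setminus Y'$ are comaximal.

\emph{Step 1: coordinates.} Embed $\A$ as a locally closed subscheme of $\PP^b\times\PP^1_K$. Let $U_1=\Spec K[z]$ and $U_2=\Spec K[z^{-1}]$. Over $U_j$ the zero section is given by a unimodular vector, so it lies in the complement of a hyperplane. By ($*$) it has an affine open neighborhood $V_j$ in $\A|_{U_j}$. Choose a closed embedding $x_j$ of $V_j$ into an affine space over $U_j$ that sends the zero section to $0$. Let $I$ be the ideal of the zero section in $\OO(V_j)$. An $\OO(U_j)$-linear splitting of $I\to I/I^2$ defines a morphism
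\[
u_j\colon V_j\to\Lie\A|_{U_j}
\]
that preserves the zero section and is tangent to the identity along it. Thus $u_j$ is an analytic chart of $A(F_0)$ at $0$, and $u_j(V_j(B_j))\subset L_j$.

Choose a small closed subfield $K_0\ni t$ of $K$ over which the group scheme $\A$ and all these data are defined. We also require that the coefficients of $\gamma$ lie in the closure $M_0$ of $K_0(z)$. Let $\Omega$ be as in Lemma \ref{universal}.

\emph{Step 2: passage to $\Omega$.} Let $a\in A(M_0)$. By the hypothesis and \eqref{neron}, there is an $m\ge1$ with
\begin{equation}\label{factor}
ma=a_1-a_2,\qquad a_j\in\A(B_j).
\end{equation}
The points $a_j$ involve only countably many elements of $K$. So \eqref{factor} holds already over a small closed subfield $K_1\supset K_0$, and hence over $\Omega$. For the rest of the proof, $F_0$, $B_j$, $M$ and $L_j$ denote the objects formed with $\Omega$ in place of $K$. Then \eqref{factor} is solvable for each $a\in A(M_0)$, and $M$ is small.

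\emph{Step 3: an estimate.} Let $\pr\colon F_0^g\to F_0^g$ be the map that keeps, in the $r$-th coordinate, only the terms $z^n$ with $d_r<n<0$. It is $\Omega$-linear, has norm at most $1$, and has kernel $L_1+L_2$. For $\delta>0$ let
\[
S_j=\{s\in V_j(B_j):|x_j(s)|<\delta\}.
\]
The group law of $A(F_0)$ is analytic. So there is a constant $C$ such that, for $\delta$ small and $s_j\in S_j$,
\[
|u_1(s_1-s_2)-u_1(s_1)+u_2(s_2)|\le C\mu^2,\qquad\text{where }\mu=\max_j|u_j(s_j)|<1/C .
\]
We fix such a $\delta$. Since all $d_r<0$, the modules $L_1$ and $L_2$ involve disjoint sets of powers of $z$. Hence $|u_1(s_1)-u_2(s_2)|=\mu$, and so $|u_1(s_1-s_2)|=\mu$. Applying $\pr$, we obtain
\begin{equation}\label{estimate}
|\pr u_1(w)|\le C\,|u_1(w)|^2\qquad\text{for all }w\in S_1-S_2 .
\end{equation}

\emph{Step 4: countability.} Let $\Lambda_j\subset\mathbb A^{b+1}_{B_j}\setminus0$ be the preimage of $\A_{B_j}\subset\PP^b_{B_j}$. We write $f\mapsto[f]$ for the map $\Lambda_j(B_j)\to\A(B_j)$, which is surjective because $B_j$ is principal. Let $W_j=\Lambda_j(B_j)\cap M^{b+1}$.

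In \eqref{factor} we can write $a_j=[f_j]$ with $f_j\in W_j$. For $j=2$ this holds since $B_2\subset M$. It follows that $a_1=ma+a_2$ lies in $A(M)$, so the ratios of the entries of $f_1$ lie in $M$. After multiplying $f_1$ by a unit, one nonzero entry is a polynomial, and then all entries lie in $M$.

We claim that each $f\in W_j$ has a neighborhood $O$ in $W_j$ such that $[f']-[f'']\in S_j$ for all $f',f''\in O$. Consider the morphism
\[
\psi\colon\Lambda_j\times_{B_j}\Lambda_j\to\A_{B_j},\qquad(f',f'')\mapsto[f']-[f''].
\]
Apply ($*$) to the closure $Y$ of its source in affine space, the section $(f,f)$, and $Y'=\psi^{-1}(V_j)$. On $Y_h$ the map $x_j\circ\psi$ is given by polynomials divided by a power of $h$, and it vanishes at $(f,f)$. If $f'$ and $f''$ are close to $f$, then $h(f',f'')$ is close to $1$ and is therefore a unit of the Banach algebra $B_j$. The claim follows by continuity.

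As $M$ is small, $W_j$ is covered by countably many such neighborhoods. Sort the points $a\in A(M_0)$ according to the integer $m$ in \eqref{factor} and the neighborhoods containing $f_1$ and $f_2$. We find that $A(M_0)$ is a countable union of subsets $\Sigma$, each of which satisfies
\[
m(\Sigma-\Sigma)\subset S_1-S_2
\]
for some $m\ge1$.

\emph{Step 5: conclusion.} The group $A(M_0)$ is a manifold over a complete field, so it is a Baire space. Hence some $\Sigma$ is dense in a nonempty open set, and the closure of $\Sigma-\Sigma$ is a neighborhood of $0$. Let $m$ be the corresponding integer. By continuity, the inequality in \eqref{estimate} holds for $w=ma$ whenever $a\in A(M_0)$ is close to $0$.

Take $a=\gamma(\lambda)$ with $\lambda\in K_0$ small. Write $u_1(m\gamma(\lambda))=\lambda^q\xi+O(\lambda^{q+1})$, where $q\ge1$ and $\xi\in M_0^g$ is the leading coefficient. Dividing the inequality by $|\lambda|^q$ and letting $\lambda\to0$ gives $\pr\xi=0$. This is a condition on the coefficients of $\xi$, which lie in $K_0$. So it says that $\xi\in L_1+L_2$ over $K$ as well.
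\end{proof}

\begin{theorem}\label{abvar}
For every nonzero abelian variety $A$ over $F$, there is a finite separable extension $E/F$ with $\Delta(\F_E,A)\ne0$.
\end{theorem}
\begin{proof}
We first reduce to the projective line. If $E'/F'$ is finite separable and $F\otimes_{F'}E'=\prod_jE_j$, then
\[
\bigoplus_j\Delta(\F_{E_j},A)=\Delta(\F'_{E'},R_{F/F'}A).
\]
The algebraic group $R_{F/F'}A$ is not affine, since over an algebraic closure it maps onto a base change of $A$. By (S1) it has a nonzero abelian variety as a subquotient. As $\Delta$ is exact, we may assume that $F=K(z)$ and $\F=\F'$. We may also assume that $\zeta\in K$.

Keep the notation $\A$, $d_r$. The preimage of a coordinate axis under an \'etale chart at $0$ gives an arc $\gamma$ with coefficients in $K(z)$. For each $m\ge1$, let $\xi_m\in K(z)^g$ be the leading coefficient of $m\gamma$, and let $h_m$ be a nonzero coordinate of $\xi_m$. Fix $N\ge2$ with $d_r-N\le-2$ for all $r$. We claim that the parameters in \eqref{cover} can be chosen so that $A$ has good reduction at all $c_i$ and $c_i+\varepsilon$, and
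\begin{equation}\label{residue}
\res\frac{h_m}{Qy_0}\ne0\quad\text{for all }m\ge1,\qquad\text{where }Q=\prod_{i=1}^N(z-c_i).
\end{equation}

Each choice below excludes only countably many elements of an uncountable set. First choose distinct points $c_2,\dots,c_N\in K\setminus T$ of good reduction such that no $h_m$ vanishes at $c_2$. The function $h_m/\prod_{i\ge2}(z-c_i)$ has a pole at $c_2$, so it does not lie in $B_2$. Hence its expansion $\sum_n a_{m,n}z^n$ in $F_0$ has $a_{m,n}\neq0$ for some $n\ge0$. For $c_1\in tT$ we have
\[
\res(h_m/Q)=\sum_{n\ge0}a_{m,n}c_1^n .
\]
A nonzero power series with bounded coefficients has finitely many zeros in $tT$. So we can choose a point $c_1$ of good reduction such that all these residues are nonzero. By \eqref{binom}, the residue in \eqref{residue} is then a power series in $\varepsilon$ with bounded coefficients and nonzero constant term. All but countably many $\varepsilon\in tT$ therefore satisfy our requirements. This proves the claim.

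Let $E=K(z)(y)$, let $\sigma$ generate its Galois group, and let $\rho\colon Y\to\PP^1_K$ be the corresponding cover of regular curves. It is ramified only at points of good reduction, so $\A_Y$ is the N\'eron model of $A_E$. By \cite[7.6/6]{BLR}, the N\'eron model of $R_{E/F}A_E$ is $R_{Y/\PP^1}\A_Y$, whose Lie algebra is $\Lie\A\otimes\rho_*\OO_Y$. Let $A'$ be the kernel of the norm $R_{E/F}A_E\to A$. It is a form of $A^{\ell-1}$, and we denote its N\'eron model by $\A'$.

The inclusion of $A'$ and the map $\ell-\sum_i\sigma^i\colon R_{E/F}A_E\to A'$ extend to the N\'eron models. As $\ell$ is invertible in $K$, they identify $\Lie\A'$ with the trace zero part of $\Lie\A\otimes\rho_*\OO_Y$. For $0<i<\ell$ and $f\in K(z)$, the function $y^if$ is regular above an open subset of $\PP^1_K$ exactly when $f$ is regular there and vanishes at those of $c_1,\dots,c_N$ that it contains. Thus
\[
\Lie\A'=\bigoplus_{i=1}^{\ell-1}\bigoplus_{r=1}^gy^i\,\OO(d_r\infty-c_1-\dots-c_N).
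\]
All summands have negative degree. The modules of sections over $B_1$ and $B_2$ are
\[
L_1'=\bigoplus_{i,r}y^iQB_1,\qquad L_2'=\bigoplus_{i,r}y^iQz^{d_r-N}B_2 .
\]
Since $d_r-N\le-2$, every coordinate $f$ of the coefficient of $y$ in an element of $L_1'+L_2'$ satisfies $\res(f/Q)=0$.

Identify $E\otimes_FM$ with $M^\ell$ by $y\mapsto(y_0,\zeta y_0,\dots,\zeta^{\ell-1}y_0)$. Then $A'_M$ is the kernel of the sum map $A_M^\ell\to A_M$, and $\gamma'=(\gamma,-\gamma,0,\dots,0)$ is an arc of $A'$. The leading coefficient of $m\gamma'$ is $(\xi_m,-\xi_m,0,\dots,0)$. Written in the basis $y,\dots,y^{\ell-1}$, its coefficient of $y$ is
\[
\frac{1-\zeta^{-1}}{\ell}\cdot\frac{\xi_m}{y_0}.
\]
By \eqref{residue}, the leading coefficient of $m\gamma'$ does not lie in $L_1'+L_2'$ for any $m$. Proposition \ref{arc} gives $\Delta(\F,A')\ne0$. By exactness, $\Delta(\F_E,A)=\Delta(\F,R_{E/F}A_E)$ is nonzero as well.
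\end{proof}

\subsection{Gerbe patching over curves}

\begin{theorem}\label{curves}
Let $L$ be a locally algebraic band over $F$ with center $Z$. The following are equivalent.
\begin{enumerate}
\item $L$-gerbe patching holds over $\F_E$ for every finite separable extension $E/F$.
\item The group $Z^0$ is affine and $Z/Z^0$ is torsion.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems \ref{comm}(3) and \ref{main} show that (2) implies (1). Suppose that (2) fails. By (S1), over a finite separable extension, $Z$ has a subquotient that is either a nonzero abelian variety or the constant group $\Z$. Note that $\Delta(\F_E,\Z)=\HH^1(\Gamma_E,\Q)$. So by Theorem \ref{abvar} or Lemma \ref{cycle}, and by exactness, $\Delta(\F_E,Z)\ne0$ for some $E$. This persists when $E$ is enlarged, by \eqref{mono}. By Lemma \ref{torsion}, we may enlarge $E$ so that $c(L)$ vanishes over it. Then $\HH^2(E,L)\ne\emptyset$, and patching fails over $\F_E$ by Theorem \ref{main}(3).
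\end{proof}

\begin{corollary}\label{converse}
Let $G$ be an algebraic group over $F$. Then $G$-torsor patching holds over $\F_E$ for all finite separable $E/F$ if and only if $G$ is affine.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{torsors}. If $G$ is not affine, then the kernel $Z$ of $G\to\Spec\OO(G)$ is commutative and not affine \cite[III, \S3.8]{DG}. By Theorems \ref{comm} and \ref{abvar}, $Z$-torsor patching fails over some $\F_E$. A $Z$-torsor is the same as a $G$-torsor $P$ together with a rational point of $P/Z$. So by Lemma \ref{points}, $G$-torsor patching fails over $\F_E$ too.
\end{proof}

We finally return to $G$-gerbes, whose band is not prescribed. If $G$ is reductive, then every automorphism of its central torus that is trivial on the finite intersection with the derived group extends to $G$. Hence $W(G)$ is infinite if and only if $\dim Z(G)\ge2$.

\begin{theorem}\label{mvsharp}
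Let $G$ be a linear algebraic group over $F$, and assume that $\chara(F)=0$ or that $G$ is reductive. If $W(G)$ is infinite, then there are a finite separable extension $E/F$ and a $G$-gerbe patching problem over $\F_E$ that has no solution.
\end{theorem}
\begin{proof}
The image of the inner automorphisms is a finite normal subgroup of $W(G)$. Let $\Theta$ be the quotient. An infinite subgroup of $\GL_d(\Z)$ has an element of infinite order. So there is an automorphism $\alpha$ of $G$, defined over a finite separable extension $E$, whose image $\theta\in\Theta$ has infinite order. Enlarging $E$, we may assume that all characters of $G^0$ are defined over $E$, and that $\Gamma_E$ has a cycle. The action on the characters of the geometric fibers gives a homomorphism from $\Out(G_E)$ to the constant sheaf $\Theta$.

Take the gerbe $BG$ at every vertex. Glue by $\alpha$ along one edge of the cycle and by the identity along all other edges. The band of a solution would give a $\Theta$-torsor $P$ over $E$, with points over the vertex fields that differ by $\theta$ over the chosen edge and agree over all other edges. Following the cycle, we see that $\theta$ stabilizes a connected component of $P$. This component is the spectrum of a finite extension of $E$, and its stabilizer acts freely on it. This contradicts the fact that $\theta$ has infinite order.
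\end{proof}

\begin{example}\label{torus}
The last row of the sequence in Theorem \ref{mv} can fail to be exact when $W(G)$ is infinite, even if $\Gamma$ is a tree. Let $K=\mathbb C((t))$, $\F=\F'$ and $G=\Gm^2$. The equations
\[
y^3=1-t/z\quad\text{over }F_1,\qquad y^4=1-t/(z-t^{-1})\quad\text{over }F_2
\]
define cyclic field extensions of degrees $3$ and $4$, both of which split over $F_0$. Embedding their Galois groups in $\GL_2(\Z)$, we get two-dimensional tori $T_1$ over $F_1$ and $T_2$ over $F_2$. The $G$-gerbes $BT_1$ and $BT_2$ become equivalent over $F_0$.

If both came from a $G$-gerbe over $F$, its band would be a two-dimensional torus over $F$. The image of the Galois group of $F$ would then be a finite subgroup of $\GL_2(\Z)$ with elements of orders $3$ and $4$. Such elements lie in $\SL_2(\Z)$, whose finite subgroups are cyclic of order at most $6$. So there is no such gerbe.
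\end{example}

\end{document}
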